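\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hh}{\mathbb H_0^1}
\newcommand{\CC}{\mathcal C}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\begin{center}{\Large\bf Chemotactic systems in conflict: the sharp inequality\\ and steady states of arbitrary mass}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The steady states of two chemotactic populations, one pursuing and the other fleeing, solve a Liouville system whose off-diagonal coefficients have opposite signs. Wolansky solved this system below the Keller--Segel critical mass and, for radial functions in a disk, in a certain range above it. He left open whether that range is optimal.

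We find the necessary and sufficient condition for the free energy to be bounded from below, in every smooth bounded planar domain and including the endpoint. This gives steady states in every domain up to an explicit critical curve. We determine exactly when this curve is also the threshold for radial solvability in the disk. In a domain with a hole there is no threshold: solutions exist for almost all values of the parameters and, outside one explicit range of the coefficients, for all masses off an explicit family of curves.
\end{abstract}

\section{Introduction}
We consider the non-local Liouville system
\begin{equation}\label{sys}
\Delta u+M_1\frac{e^{\alpha u-\beta w}}{\int_\Omega e^{\alpha u-\beta w}}=0,\qquad
\Delta w+M_2\frac{e^{\beta u-\gamma w}}{\int_\Omega e^{\beta u-\gamma w}}=0,\qquad u=w=0\ \text{ on }\partial\Omega,
\end{equation}
in a bounded domain $\Omega\subset\R^2$, where $\alpha,\beta,M_1,M_2>0$ and $\gamma\ge0$. It describes the equilibria of a Keller--Segel system for two populations, with densities $\rho_1=-\Delta u$, $\rho_2=-\Delta w$ and masses $M=(M_1,M_2)$. The first population attracts itself and avoids the second. The second repels itself and follows the first. This is the case of \emph{conflict} in the terminology of Wolansky \cite{W}.

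\subsection{The conflict free case}
For a single population ($M_2=0$) a solution exists in any domain if $\alpha M_1<8\pi$, and in a disk this condition is necessary. If $\Omega$ is not simply connected, a solution exists whenever $\alpha M_1\notin8\pi\mathbb N$, by the work of Ding, Jost, Li and Wang \cite{DJLW} and of Chen and Lin \cite{ChL}. Subcritical systems with a symmetric non-negative matrix were solved in \cite{CSW}. For a class of such matrices Lin and Zhang \cite{LZ} obtained a priori bounds and the degree at supercritical masses; see also \cite{Gu,JM}. These results for systems require off-diagonal coefficients of the same sign, so they do not cover (\ref{sys}).

\subsection{The case of conflict}
Let
$$\Lambda(M_1,M_2)=2(M_1-M_2)-\frac1{4\pi}\left(\alpha M_1^2-2\beta M_1M_2+\gamma M_2^2\right).$$
Theorem 1 of \cite{W} gives a solution of (\ref{sys}) if $M_1<8\pi/\alpha$. If $\Omega$ is a disk and $2\beta>\alpha$, it also gives a radial solution when $M_1<\underline M$ and $\Lambda(M_1,m)>0$ for some $m\in[0,M_2]$. Here $\underline M$ is the larger root of $\Lambda\big(\cdot\,,\frac{4\pi}\gamma(\frac{2\beta}\alpha-1)\big)$, and $\underline M=\infty$ if $\gamma=0$. We know of no later improvement of this result.

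Set $\sigma=\alpha+\gamma-2\beta$ and define the \emph{effective mass}
\begin{equation}\label{mu}
\mu(M)=M_1\inf\{\kappa(t):\ 0\le t<1,\ t\le M_2/M_1\},\qquad \kappa(t)=\frac{\alpha-2\beta t+\gamma t^2}{1-t}.
\end{equation}
It takes values in $[-\infty,\alpha M_1]$ and plays the role of $\alpha M_1$. For each $M_2$ there is a unique $M^*=M^*(M_2)\ge8\pi/\alpha$ with $\mu(M^*,M_2)=8\pi$, and $\mu(M)<8\pi$ if and only if $M_1<M^*$ (Section \ref{curve}). With $\mathbb N=\{1,2,\dots\}$ and $\Sigma_0=\{M:\mu(M)\in8\pi\mathbb N\}$, put
$$\Sigma=\Sigma_0\quad\text{if }\sigma\ge0,\qquad\qquad \Sigma=\bigcup_{j=0}^\infty\big(\Sigma_0+(8\pi j/\alpha,0)\big)\quad\text{if }\sigma<0 .$$
We shall also use the condition
\begin{equation}\tag{H}
\beta^2\le\alpha\gamma\qquad\text{or}\qquad\sigma<0\qquad\text{or}\qquad(\beta-\gamma)M_1<4\pi .
\end{equation}
It holds for all masses, unless $\gamma<\alpha$ and $\sqrt{\alpha\gamma}<\beta\le(\alpha+\gamma)/2$.

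\begin{theorem}\label{T1}\
\begin{description}
\item{a)} If $M_1<M^*(M_2)$, then (\ref{sys}) has a solution in every domain $\Omega$. In a disk it has a radial one.
\item{b)} If $\Omega$ is not simply connected, {\rm(H)} holds and $M\notin\Sigma$, then (\ref{sys}) has a solution.
\item{c)} If $\Omega$ is not simply connected and $\beta,\gamma,M_1,M_2$ are arbitrary, then (\ref{sys}) has a solution for almost every $\alpha>0$.
\end{description}
\end{theorem}

Part (a) contains the theorem of \cite{W} and extends it even in the disk. For instance, $M^*(M_2)\to\infty$ as $M_2\to\infty$ whenever $\sigma<0$, while $\underline M<\infty$ for all $\gamma>0$. The next theorem answers the question of optimality.

\begin{theorem}\label{T2}
Let $\Omega$ be a disk, fix $M_2>0$, and consider the condition
\begin{equation}\tag{S}
(\beta\ge\alpha\ \text{ or }\ \sigma<0)\qquad\text{and}\qquad(\alpha\gamma-\beta^2)M_2\le8\pi(\beta-\alpha).
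\end{equation}
\begin{description}
\item{a)} If {\rm(S)} holds, then (\ref{sys}) has a radial solution if and only if $M_1<M^*$. If moreover $\sigma\ge0$, it has no solution at all for $M_1\ge M^*$.
\item{b)} If {\rm(S)} fails, there is $\delta>0$ such that a radial solution exists for all $M_1<M^*+\delta$.
\end{description}
\end{theorem}

It was suggested in \cite{W} that the range found there may be optimal when $\gamma=0$ and $2\beta>\alpha$. For radial solutions this is therefore true precisely when $\beta^2M_2\ge8\pi(\alpha-\beta)$.

\begin{remark}
We do not decide solvability on $\Sigma$ or on the null set left by Theorem \ref{T1}(c). We do not identify the largest $\delta$ in Theorem \ref{T2}(b), and we do not exclude non-radial solutions in Theorem \ref{T2}(a) when $\sigma<0$.
\end{remark}

\subsection{Structure of the paper}
Section \ref{rev} recalls the free energy and replaces it by a $C^1$ functional. Section \ref{conf} describes the critical curve and states the sharp inequality (Theorem \ref{T3}) and the a priori bound (Theorem \ref{T4}) on which Theorems \ref{T1} and \ref{T2} rest. The proofs are in Section \ref{proofs}.

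\subsection{Notations and standing assumptions}
\begin{enumerate}
\item $\Omega$ is bounded, connected and smooth ($C^2$ suffices for Theorems \ref{T1}(a) and \ref{T3}). The function $d:\Omega\to(0,1]$ is smooth and equals $\dist(\cdot,\partial\Omega)$ near $\partial\Omega$. On $\Hh=\Hh(\Omega)$ we use the norm $\|V\|^2=\int|\nabla V|^2$.
\item $N(x)=-\frac1{2\pi}\ln|x|$, and $G$ denotes both the Dirichlet Green function of $-\Delta$ and its integral operator. We use the standard estimates
\begin{equation}\label{green}
G(x,y)=\frac1{2\pi}\ln\Big(1+\frac{d(x)}{|x-y|}\Big)+O(1),\qquad 0<G(x,y)\le C\ln\Big(1+\frac{d(x)d(y)}{|x-y|^2}\Big).
\end{equation}
By the first, the harmonic function $G(\cdot,y)-N(\cdot-y)$ has gradient $O(1/d)$.
\item $S(\rho)=\int\rho\ln\rho$, $E(\rho,\eta)=\int\rho\,G\eta$ and $E(\rho)=E(\rho,\rho)=\|G\rho\|^2$. The set $\Gamma_m$ consists of the $\rho\ge0$ with mass $m$ and $S(\rho)<\infty$. The space $X=\Gamma_{M_1}\cap L^2$ carries the $L^2$ topology.
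\item A \emph{sphere} in a space $Y$ is a continuous map $S^{j-1}\to Y$, $j\ge0$. It \emph{bounds} in $Y$ if it extends continuously to the ball $B^j$. For $j=0$ this means $Y\neq\emptyset$.
\end{enumerate}

\section{Review of the free energy}\label{rev}
We use the Gibbs principle $m\ln\int e^\phi=\max_{\eta\in\Gamma_m}[\int\eta\phi-S(\eta)]+m\ln m$, the Moser--Trudinger inequality $\ln\int e^\phi\le\|\phi\|^2/16\pi+C$, and the logarithmic HLS inequality \cite{B,CL}
$$\iint f(x)f(y)N(x-y)\,dx\,dy\le\frac m{4\pi}\int f\ln\frac{\pi ef}m$$
for compactly supported $f\ge0$ of mass $m$. The last one implies, for $\rho\in\Gamma_{M_1}$,
\begin{equation}\label{hls}
E(\rho)\le\frac m{4\pi}S(\rho)+C(r,m)\qquad\text{if }\int_{B_r(z)}\rho\le m\ \text{ for all }z .
\end{equation}
Indeed, apply it to $\rho1_{B_r(z)}$, integrate in $z$ and divide by $\pi r^2$. This multiplies $N$ by a Lipschitz function equal to $1$ at the origin, and so changes $N$ by a bounded amount.

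The free energy introduced in \cite{W} is
$$F(\rho,w)=S(\rho)-\frac\alpha2E(\rho)+\frac\gamma2\|w\|^2+M_2\ln\int e^{\beta G\rho-\gamma w},\qquad(\rho,w)\in\Gamma_{M_1}\times\Hh .$$
Let $\bar F(\rho)=\min_wF(\rho,w)$. As shown in \cite[Section 4]{W},
\begin{equation}\label{dual}
\bar F=S-\frac\alpha2E+\Psi,\qquad\Psi(\rho)=\max_{\eta\in\Gamma_{M_2}}\Big[\beta E(\rho,\eta)-\frac\gamma2E(\eta)-S(\eta)\Big]+M_2\ln M_2 .
\end{equation}
(The inequality $\ge$ follows from the Gibbs principle and $\frac12\|w\|^2-\int\eta w\ge-\frac12E(\eta)$. Equality holds for the minimizing $w$ and $\eta\propto e^{\beta G\rho-\gamma w}$, because then $w=G\eta$. If $\gamma=0$ we choose $w$ in this way.) In particular $\Psi$ is convex and bounded from below.

We need a smooth version of $\bar F$, in the spirit of Toland's duality \cite{To}, and a weight which penalizes the boundary. Let $s_0=\beta M_2/2\pi$. For $s\in[0,s_0]$ and $V\in\Hh$ set $\bar F_s(\rho)=\bar F(\rho)+s\int\rho\ln(1/d)$ and
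$$L_s(V,\rho)=\bar F_s(\rho)+\frac1{2\alpha}\|V-\alpha G\rho\|^2=\frac{\|V\|^2}{2\alpha}+S(\rho)+\Psi(\rho)-\int\rho\,(V+s\ln d).$$
Let $J_s(V)=\inf_{\rho\in\Gamma_{M_1}}L_s(V,\rho)$. The corresponding system, which is (\ref{sys}) for $s=0$, is
\begin{equation}\label{wsys}
u=G\rho_1,\quad w=G\rho_2,\quad\rho_1=\lambda_1d^se^{\alpha u-\beta w},\quad\rho_2=\lambda_2e^{\beta u-\gamma w},\quad\int\rho_i=M_i .
\end{equation}

\begin{lemma}\label{J}\
\begin{description}
\item{i)} $L_s(V,\cdot)$ has a unique minimizer $\rho_V$, and $V_n\rightharpoonup V$ implies $\rho_{V_n}\to\rho_V$ in $L^2$. The functional $J_s$ is $C^1$ and weakly lower semicontinuous, and $\nabla J_s(V)=V/\alpha-G\rho_V$.
\item{ii)} If $\nabla J_s(V)+\eps V=0$ with $\eps\ge0$, then $V=\alpha'u$, where $1/\alpha'=1/\alpha+\eps$ and $(u,w)$ solves (\ref{wsys}) with $\alpha'$ in place of $\alpha$.
\item{iii)} $0\le J_{s'}(V)-J_s(V)\le C_1(s'-s)(1+\|V\|^2)$ for $s\le s'$.
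\item{iv)} $J_s(\alpha G\rho)\le\bar F_s(\rho)$. If $\rho_\xi$ is a sphere in $X\cap\{\bar F_s\le c\}$ and $\alpha G\rho_\xi$ bounds in $\{J_s\le c\}$, then $\rho_\xi$ bounds in $X\cap\{\bar F_s\le c\}$.
\end{description}
\end{lemma}
\begin{proof}
By the Gibbs and Moser--Trudinger inequalities, $\int\rho V\le\frac12S(\rho)+C(1+\|V\|^2)$. Sets of bounded entropy are weakly compact in $L^1$, and bounded in $\mathbb H^{-1}$ by (\ref{hls}). Hence $L_s(V,\cdot)$ is weakly lower semicontinuous on them. It is also strictly convex. So $\rho_V$ exists, is unique, and satisfies $S(\rho_V)\le C(1+\|V\|^2)$. Since $d^{-1/2}$ is integrable, $\int\rho\ln(1/d)\le2S(\rho)+C$, and (iii) follows.

Let $w=G\eta$ be optimal for $\rho_V$. The derivative of $M_2\ln\int e^{\beta G\rho-\gamma w}$ along the segment from $\rho_V$ to $\rho$ is $\beta\int(\rho-\rho_V)w$. As $S$ is convex, $\rho_V$ minimizes $S(\rho)-\int\rho(V+s\ln d-\beta w)$. Thus $\rho_V\propto d^se^{V-\beta w}$. If $V_n\rightharpoonup V$, then $e^{V_n}\to e^V$ in every $L^p$, and the corresponding $w_n\ge0$ are precompact in $L^1$. So $\rho_{V_n}$ is precompact in $L^2$, and each limit point minimizes $L_s(V,\cdot)$. The convex function $\|V\|^2/2\alpha-J_s(V)$ therefore has the completely continuous subgradient $G\rho_V$. This proves (i) and (ii).

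For (iv), use $J_s(\alpha G\rho)\le L_s(\alpha G\rho,\rho)=\bar F_s(\rho)$ and $\bar F_s(\rho_V)\le J_s(V)$. Map the ball by $V\mapsto\rho_V$, and join $\rho_\xi$ to $\rho_{\alpha G\rho_\xi}$ by a segment. On this segment $\bar F_s\le L_s(\alpha G\rho_\xi,\cdot)\le c$ by convexity.
\end{proof}

\section{The case of conflict}\label{conf}
\subsection{The critical curve}\label{curve}
For $m=(m_1,m_2)$ let $q(m)=\alpha m_1^2-2\beta m_1m_2+\gamma m_2^2$, with bilinear form $q(m,m')$, and let
$$a(m)=\frac{\alpha m_1-\beta m_2}{2\pi},\qquad b(m)=\frac{\beta m_1-\gamma m_2}{2\pi},\qquad m_0=\frac{8\pi}\alpha .$$
Then $\nabla\Lambda=(2-a,b-2)$ and $\Lambda(m_1,m_1)=-\sigma m_1^2/4\pi$. For $t<1$,
\begin{equation}\label{kap}
\Lambda(m_1,tm_1)=\frac{(1-t)m_1}{4\pi}\big(8\pi-m_1\kappa(t)\big),\qquad\kappa(t)=\frac\sigma{1-t}+2(\beta-\gamma)+\gamma(1-t).
\end{equation}
In particular, if $\sigma\ge0$ then $q(m)/(m_1-m_2)=m_1\kappa(m_2/m_1)$ is convex and $1$-homogeneous on $\{0\le m_2<m_1\}$.

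Put $t_*=1$ if $\sigma\le0$, $t_*=1-\sqrt{\sigma/\gamma}$ if $0<\sigma<\gamma$, and $t_*=0$ otherwise. Then $\kappa'\le0$ on $(0,t_*)$ and $\kappa'>0$ on $(t_*,1)$. So, with $\kappa(1)$ understood as a limit,
$$\mu(M)=M_1\,\kappa\big(\min(t_*,M_2/M_1)\big).$$
Where $\mu$ is positive it is continuous and strictly increasing in $M_1$, and it takes all positive values. This defines $M^*$.

\begin{remark}
The range of \cite{W} lies in $\{\mu<8\pi\}$. Let $\Lambda(M_1,m)>0$, $m\le M_2$ and $M_1<\underline M$. If $m<M_1$, use (\ref{kap}). Otherwise $\mu=M_1\inf_{[0,1)}\kappa$, which is $-\infty$ for $\sigma<0$. For $\sigma\ge0$ we have $\frac{4\pi}\gamma(\frac{2\beta}\alpha-1)<m_0<\underline M$, so $\underline M\inf\kappa\le8\pi$ by (\ref{kap}).
\end{remark}

The masses of blow-up points will lie on the arc
$$\CC=\Big\{\frac{8\pi}{\kappa(t)}(1,t):\ 0\le t<1,\ t\le t_*,\ \kappa(t)>0\Big\}\subset\{\Lambda=0\}.$$
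Note that $\mu(km)=8\pi k$ for $m\in\CC$.

\begin{lemma}\label{arc}\
\begin{description}
\item{i)} If $m,m'\in\CC$, then $a(m)>2$ and $q(m,m')>0$. If also $b(m)\le2$, then $t=m_2/m_1$ minimizes $\kappa$ on $[0,1)$, so $m_1$ is maximal on $\CC$.
\item{ii)} Along $\CC$, the ratio $\vartheta=(b-2)/(a-2)$ is strictly decreasing in $t$ if $\sigma>0$, and strictly increasing if $\sigma<0$. If $\sigma=0$, then $\CC$ is a convex subset of a line.
\item{iii)} Assume {\rm(H)}. If $0<m_1\le M_1$, $m_2\ge0$, $\Lambda(m)=0$ and $b(m)\ge2$, then $m\in\CC$.
\item{iv)} Let $\sigma>0$, $\kappa(t_*)>0$ and $m_*=8\pi/\kappa(t_*)$. There is $\bar m>m_*$ such that $0<m_1\le\bar m$, $m_2\ge0$ and $\Lambda(m)\ge0$ imply $m_2<m_1\le m_*$.
\end{description}
\end{lemma}
\begin{proof}
The zeros of $\Lambda$ with $0\le m_2<m_1$ are the points $\frac{8\pi}{\kappa(t)}(1,t)$ with $\kappa(t)>0$. At these points
\begin{equation}\label{ab}
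b-2=-2(1-t)\frac{\kappa'}\kappa,\qquad a-2=2(1-t)\frac{\kappa-t\kappa'}\kappa,\qquad a-tb=4(1-t).
\end{equation}
Thus $a>2$ and $b>0$ on $\CC$, and $b\le2$ means $\kappa'\ge0$. If $t'\le t$, then $q(m,m')=2\pi m_1'(a(m)-t'b(m))\ge8\pi m_1'(1-t)>0$. This proves (i).

Next, $\vartheta'=-\kappa\kappa''/(\kappa-t\kappa')^2$ and $\kappa''=2\sigma/(1-t)^3$. If $\sigma=0$, then $\alpha m_1-\gamma m_2=8\pi$ on $\CC$. This proves (ii).

In (iii), the case $m_2<m_1$ follows from (\ref{ab}). Suppose $m_2\ge m_1$. Then $b(m)\ge2$ gives $(\beta-\gamma)M_1\ge4\pi$. The function $\Lambda(m_1,\cdot)$ is non-decreasing on $[0,m_2]$, so $\Lambda(m_1,m_1)\le0$ and $\sigma\ge0$. Finally $q(m)=8\pi(m_1-m_2)\le0$, so $\beta^2\le\alpha\gamma$ would force $q(m,\cdot)=0$ and $b(m)=0$. Hence (H) fails.

In (iv), $\kappa>2(\beta-\gamma)$ by (\ref{kap}), so we can choose $\bar m>m_*$ with $(\beta-\gamma)\bar m<4\pi$. For $m_2\ge m_1$ we then have $b<2$ and $\Lambda(m)\le\Lambda(m_1,m_1)<0$. For $m_2<m_1$ use (\ref{kap}).
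\end{proof}

\subsection{Main results}
Let $\Lambda^*=\max\{\Lambda(M_1,m):0\le m\le\min(M_1,M_2)\}$. By (\ref{kap}), $\Lambda^*>0$ if and only if $M_1<M^*$. Likewise, $\Lambda^*\ge0$ if and only if $M_1\le M^*$, or $\sigma=0$ and $M_1\le M_2$.

\begin{theorem}\label{T3}
In every domain, $F$ is bounded from below on $\Gamma_{M_1}\times\Hh$ if and only if $\Lambda^*\ge0$. Moreover,
\begin{equation}\label{ineq}
F(\rho,w)\ge\frac{2\pi\Lambda^*}{M_1^2}E(\rho)-C .
\end{equation}
\end{theorem}

\begin{theorem}\label{T4}
Let $M\in[0,\infty)^2\setminus\Sigma$ and assume {\rm(H)}. Let $(u_n,w_n)$ solve (\ref{wsys}) with coefficients $\alpha_n\to\alpha$, positive masses $M^n\to M$ and bounded exponents $s_n\ge0$. Then $(u_n,w_n)$ is precompact in $C^1(\bar\Omega)$.
\end{theorem}

\begin{remark}
Condition {\rm(H)} cannot be dropped from Theorem \ref{T4}. If $\gamma=0$ and $2\beta<\alpha$, the ansatz $w=(\alpha/\beta-1)u$ reduces (\ref{sys}) to $\Delta u+M_1e^{\beta u}/\int e^{\beta u}=0$. In a disk these solutions blow up as $M_1\to8\pi/\beta$, where $\mu=8\pi\alpha/\beta$. The limit is not in $\Sigma$ unless $\alpha/\beta$ is an integer.
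\end{remark}

Theorem \ref{T1}(a) follows from Theorem \ref{T3}. If $\Lambda^*>0$, then
$$J_0(V)\ge c\|G\rho_V\|^2+\frac1{2\alpha}\|V-\alpha G\rho_V\|^2-C$$
with $c>0$. So $J_0$ is coercive and has a minimizer, which gives a solution by Lemma \ref{J}. In a disk we minimize over radial $V$. Then $\rho_V$ is radial by uniqueness, so again $\nabla J_0(V)=0$.

\section{Proofs}\label{proofs}
\subsection{The inequality}
\begin{lemma}\label{test}
Let $x_1,\dots,x_k$ lie in a fixed compact subset of $\Omega$, with mutual distances bounded from below. For $T_i\ge0$ let $\chi_i\le Ce^{2T_i}$ be a probability density supported in that compact set and in $\{|x-x_i|\le Ce^{-T_i}\}$. Let $\chi_0$ be a fixed bounded probability density, and let $\rho=\sum_{i=0}^kl_i\chi_i\in\Gamma_{M_1}$ with $l_i\ge0$. Then
$$\bar F(\rho)\le\max_{n\in Q}\sum_{i=1}^k\Lambda(l_i,n_i)T_i+C\ln(2+|T|),\qquad Q=\Big\{n\in[0,\infty)^k:\sum n_i\le M_2\Big\}.$$
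\end{lemma}
\begin{proof}
Let $n$ be a maximizer and $b_i=b(l_i,n_i)$. There is a Lagrange multiplier $\ell\ge0$ with $(b_i-2)T_i\le\ell$ for all $i$ and $\sum n_i(b_i-2)T_i=M_2\ell$. Take $w=\sum n_iG\chi_i$. Since $2\pi G\chi_i=\min(T_i,-\ln|x-x_i|)+O(1)$, we have, up to bounded errors,
$$S(\rho)\le2\sum l_iT_i,\qquad E(\rho)=\frac1{2\pi}\sum l_i^2T_i,\qquad\|w\|^2=\frac1{2\pi}\sum n_i^2T_i .$$
Also $\int e^{\beta G\rho-\gamma w}\le C(1+|T|)e^\ell$. Insert these in $F(\rho,w)$ and use
$$2l_i-\frac{\alpha l_i^2}{4\pi}+\frac{\gamma n_i^2}{4\pi}+n_i(b_i-2)=\Lambda(l_i,n_i).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
The idea is to let a part of the second population copy the first. For $0\le t\le\min(1,M_2/M_1)$ take $\eta=t\rho+(M_2-tM_1)/|\Omega|$ in (\ref{dual}). Then $E(\rho,\eta)\ge tE(\rho)$ and $E(\eta)\le t^2E(\rho)+C$, while $S(\eta)\le tS(\rho)+C$ by convexity. Hence
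\begin{equation}\label{copy}
\bar F(\rho)\ge(1-t)S(\rho)-\tfrac12(\alpha-2\beta t+\gamma t^2)E(\rho)-C .
\end{equation}
By (\ref{hls}) with $m=M_1$, the right side is at least $2\pi M_1^{-2}\Lambda(M_1,tM_1)E(\rho)-C$. This proves (\ref{ineq}).

Now let $\Lambda^*<0$. By Lemma \ref{test} with $k=1$ and $T\to\infty$, it suffices to find $l\le M_1$ with $\Lambda(l,\cdot)<0$ on $[0,M_2]$. If $M_2\le M_1$, take $l=M_1$. Otherwise $\Lambda(M_1,\cdot)<0$ on $[0,M_1]$, so $\sigma>0$ and $M_1\kappa(t_*)>8\pi$. Then $l=\min(M_1,\bar m)>m_*$ works, by Lemma \ref{arc}(iv).
\end{proof}

\subsection{The a priori bound}\label{apriori}
We prove Theorem \ref{T4}. We pass to subsequences freely and usually omit the index $n$. Since $u,w\ge0$ are bounded in $L^1$, Jensen's inequality gives $\lambda_i\le C$. Thus $\rho_i\le Ce^{Cu}$, and it suffices to bound $u$ from above.

\medskip\noindent{\bf Step 1: limits of rescalings.}
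A \emph{zoom} replaces $\rho_i$ by $r_n^2\rho_i(x_n+r_nx)$, where $r_n\to0$ and the rescaled domains converge to a plane or half-plane $U$. We also allow the trivial zoom, with $U=\Omega$. In every zoom, by (\ref{green}),
\begin{equation}\label{rep}
\ln\rho_1=N*(\alpha_n\rho_1-\beta\rho_2)+e_1,\qquad\ln\rho_2=N*(\beta\rho_1-\gamma\rho_2)+e_2,
\end{equation}
where $|\nabla e_i|$ is at most $C$ divided by the distance to the rescaled boundary.

Let $\nu=\pi/\alpha$. If $B_{2r}(x)$ lies in the domain, then
\begin{equation}\label{small}
\int_{B_r(x)}\rho_1\le\nu\quad\Longrightarrow\quad r^2\rho_i+r|\nabla\ln\rho_i|\le C\ \text{ in }B_{r/8}(x),\quad i=1,2 .
\end{equation}
To see this, scale to $r=1/2$. The potentials $v_i=N*(1_{B_r}\rho_i)$ are non-negative on $B_r$ and bounded in $L^1(B_r)$. On $B_{r/2}$ we have $\ln\rho_1=\alpha_nv_1-\beta v_2+c_1+O(1)$ and $\ln\rho_2=\beta v_1-\gamma v_2+c_2+O(1)$, with constants $c_i\le C$ by Jensen's inequality. The Brezis--Merle inequality \cite{BrM} bounds $e^{\alpha_nv_1}$, and hence $\rho_1$, in $L^2(B_{r/2})$. So $v_1$, $\rho_1$ and $\rho_2$ are bounded on $B_{r/4}$, and (\ref{rep}) gives the gradient bound.

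Consequently, in every zoom, $\rho=(\rho_1,\rho_2)$ converges vaguely in $U$ to $f+\sum_{p\in P}m(p)\delta_p$. Here $P$ is finite and each \emph{atom} $m(p)$ has $m_1(p)\ge\nu$. The convergence is locally uniform in $U\setminus P$, and there each $f_i$ is either positive or identically zero. When $U=\R^2$ we write $m'$ for the total mass of the limit. We claim that
\begin{gather}
\Lambda(m(p))=0,\qquad\Lambda(m')=0,\label{poh}\\
f_1\not\equiv0\ \Rightarrow\ a(m(p))\le2,\qquad\qquad f_2\not\equiv0\ \Rightarrow\ b(m(p))\le2\ \text{ and }\ b(m')\ge2 .\label{res}
\end{gather}

For (\ref{poh}) we symmetrize, as for the Keller--Segel equation \cite{Su}. For a smooth compactly supported vector field $\phi$, (\ref{rep}) gives
\begin{equation}\label{sym}
\int(\rho_1-\rho_2)\dv\phi+\int\phi\cdot(\rho_1\nabla e_1-\rho_2\nabla e_2)=\iint\frac{(\phi(x)-\phi(y))\cdot(x-y)}{4\pi|x-y|^2}\,q(\rho(x),\rho(y))+o(1).
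\end{equation}
Take $\phi=(x-p)\chi((x-p)/r)$, where $\chi=1$ on $B_1$ and $\chi=0$ outside $B_2$. The kernel is bounded uniformly in $r$. It equals $1/4\pi$ on $B_r(p)^2$, vanishes if both points are outside $B_{2r}(p)$, and is $O(r/R)$ if one point is outside $B_R(p)$, $R>4r$. Let $n\to\infty$. Then let $r\to0$ with $R=\sqrt r$, or $r\to\infty$ with $R=r^2$. The mass of $B_R\setminus B_r$ disappears, and we obtain (\ref{poh}).

For (\ref{res}), fix a center. Let $m[\tau]$ be the mass of $\rho$ in the disk of radius $e^\tau$, and let $y_i(\tau)$ be the mean of $\ln(e^{2\tau}\rho_i)$ over its boundary. By (\ref{rep}) and Jensen's inequality,
\begin{equation}\label{ode}
\dot y_1=2-a(m[\tau]),\qquad\dot y_2=2-b(m[\tau]),\qquad\dot m_i\ge2\pi e^{y_i},
\end{equation}
where the two equations hold up to errors $o(1)+O(e^\tau\sup|\nabla e_i|)$. Pass to the limit in $n$. If an implication in (\ref{res}) failed, the corresponding $y_i$ would tend to $+\infty$, as $\tau\to-\infty$ for an atom or as $\tau\to+\infty$ for $m'$. Then $f_i$ would have infinite mass.

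\medskip\noindent{\bf Step 2: every atom is a single bubble.}

\begin{lemma}\label{atom}
In every zoom, every atom $m=m(p)$ lies on $\CC$. Moreover, there are $p_n\to p$ and $\eps_n\to0$ such that $\eps_n^2\rho(p_n+\eps_nx)$ converges locally uniformly in $\R^2$ to a limit of total mass $m$.
\end{lemma}
\begin{proof}
We use induction on the integer part of $2m_1/\nu$. Fix $R$ so small that $\bar B_{3R}(p)\subset U$ and the limit $\rho_1$-mass of $\bar B_{3R}(p)\setminus\{p\}$ is less than $\nu/4$. Choose $\eps_n$ and $p_n\in\bar B_R(p)$ with
$$\int_{B_{\eps_n}(p_n)}\rho_1=\max_{x\in\bar B_R(p)}\int_{B_{\eps_n}(x)}\rho_1=m_1-\frac\nu2 .$$
Then $\eps_n\to0$ and $p_n\to p$. Consider the zoom at $(p_n,\eps_n)$, with regular part $f$, atoms $m^1,\dots,m^K$ and total mass $m'$. We have $m'\le m$ componentwise and $m^j_1\le m_1-\nu/2\le m_1'$. By induction $m^j\in\CC$; at the first stage there are no atoms. If $K\ge1$, then $f_1\equiv0$ by (\ref{res}) and Lemma \ref{arc}(i).

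\emph{We show that $m'\in\CC$ and $K\le1$.} If $f_2\not\equiv0$, then $m'\in\CC$ by (\ref{poh}), (\ref{res}) and Lemma \ref{arc}(iii). Also $b(m^j)\le2$, so $m_1^j\ge m'_1$ by Lemma \ref{arc}(i), and $K\le1$. If $f_2\equiv0$ and $K=0$, then $m'=(m_0,0)$ by (\ref{poh}). If $f_2\equiv0$ and $K\ge1$, then $m'=\sum m^j$ and $0=4\pi\Lambda(m')=-\sum_{i\ne j}q(m^i,m^j)$. So $K=1$ and $m'=m^1$.

\emph{We show that $m'=m$}, by an analysis of the neck as in \cite{LS}. The $\rho_1$-mass of $B_{2R}(p_n)\setminus B_{\eps_n}(p_n)$ is less than $\nu$. By (\ref{small}), $\ln\rho_i$ has bounded oscillation on the circles about $p_n$ with radius $e^\tau\in[2\eps_n,R]$. In this range (\ref{ode}) is therefore complemented by $\dot m_i\le Ce^{y_i}$, and $\dot y_i$ is bounded.

Suppose $m'\ne m$, and let $|\cdot|$ be the $\ell^1$ norm. Fix $0<\delta<|m-m'|/3$ and $c>0$ such that, within distance $3\delta$ of $m'$, we have $a>2+2c$, and also $b>2+2c$ in case $b(m')>2$. Let $\tau_0-\ln\eps_n\to\infty$ so slowly that $m[\tau_0]$ and $m[\tau_0+1]$ both tend to $m'$. Then $y_i(\tau_0)\to-\infty$. Define $\tau_1<\tau_2$ by $|m[\tau_j]-m[\tau_0]|=j\delta$. These exist and tend to $-\infty$, since every fixed disk about $p$ has mass at least $m-o(1)$.

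On $[\tau_0,\tau_2]$ we have $\dot y_1\le-c$. Hence the first mass increases by $o(1)$ on $[\tau_0,\tau_2+T]$, for each fixed $T$. If $b(m')>2$ the same holds for the second mass, contrary to the definition of $\tau_2$.

So $b(m')\le2$. We cannot have both $b(m')=2$ and $\gamma=0$: then $\beta m_1'=4\pi$, and $\sigma=0$ by (\ref{ab}), which violates (H). On $[\tau_1,\tau_2+T]$ the first mass is $m_1'+o(1)$ and the second is at least $m_2'+\delta-o(1)$. It follows that $\dot y_2\ge c'>0$ there, with $c'$ independent of $T$. Thus
$$\delta-o(1)\le C\int_{\tau_1}^{\tau_2}e^{y_2}\,d\tau\le\frac C{c'}\,e^{y_2(\tau_2)},\qquad M_2+o(1)\ge2\pi Te^{y_2(\tau_2)} .$$
This is impossible for large $T$. Hence $m'=m$.

Finally, $K=1$ would give $m_1'=m_1^1\le m_1-\nu/2$. So $K=0$.
\end{proof}

\noindent{\bf Step 3: there is no blow-up at the boundary.}
Suppose that $u(x_n)\to\infty$ and $r_n=d(x_n)\to0$, and zoom at $(x_n,r_n)$. After a rigid motion $U=\{x_2>0\}$. By (\ref{green}) the rescaled $\rho_1$ is unbounded near the image of $x_n$, so $P\ne\emptyset$. Again by (\ref{green}), the rescaled $u$ is bounded in $L^1_{loc}(U)$. The rescaled densities are at most $Cr_n^2e^{Cu}$, so $f\equiv0$.

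Let $B\subset U$ be a closed disk with $P$ in its interior. Let $\phi$ be supported in this interior and equal to $(0,1)$ near $P$. The identity (\ref{sym}) remains valid if we restrict the convolutions in (\ref{rep}) to $B$ and include the rest in $e_i$. By the second estimate in (\ref{green}), the Green potentials of the mass outside $B$ tend to zero in the interior of $B$. They are harmonic there, so their gradients tend to zero as well. The rescaled Green function tends to $N(x-y)-N(x-\bar y)$, where $\bar y=(y_1,-y_2)$, and the gradient of the rescaled $s_n\ln d$ tends to $(0,s/x_2)$ with $s\ge0$. The limit of (\ref{sym}) is therefore
$$\sum_{p,p'\in P}q(m(p),m(p'))\,\frac{p_2+p_2'}{2\pi|p-\bar p'|^2}+s\sum_{p\in P}\frac{m_1(p)}{p_2}=0 .$$
The left side is positive by Lemmas \ref{atom} and \ref{arc}(i). This contradiction shows that $u$, $\rho_1$ and $\rho_2$ are bounded in a fixed neighborhood of $\partial\Omega$.

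\medskip\noindent{\bf Step 4: comparison of the bubbles.}
Suppose that $\max u\to\infty$, and use the trivial zoom. It has $k\ge1$ atoms, $f_1\equiv0$, and no mass is lost at the boundary. We show that $M\in\Sigma$.

If $f_2\not\equiv0$, the ratio $t$ of every atom minimizes $\kappa$. Since $M_1=\sum m_1(p)$ and $M_2\ge\sum m_2(p)$, we get $\mu(M)=8\pi k$.

Let $f_2\equiv0$, so that $M=\sum m(p)$. Following an idea of \cite{LZ}, we compare rates of decay. Away from $P$ the functions $u,w$ are bounded, so $y_i(\ln R)=\ln\lambda_i+O(1)$ about each $p_n$. By Lemma \ref{atom}, $y_1(\ln\eps_n)$ is bounded. Also $y_2(\ln\eps_n)$ is bounded from above, and it is bounded if $m_2(p)>0$. Furthermore, $m[\tau]$ is as close to $m(p)$ as we wish on $[\ln\eps_n+T,-T]$, for large $T$ and $n$. Integration of (\ref{ode}) gives
$$\ln\frac1{\lambda_1}=\big(a(m(p))-2+o(1)\big)\ln\frac1{\eps_n},\qquad\ln\frac1{\lambda_2}\ge\big(b(m(p))-2+o(1)\big)\ln\frac1{\eps_n},$$
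with equality if $m_2(p)>0$. The ratio $\ln\lambda_2/\ln\lambda_1$ does not depend on $p$. Hence every atom with $m_2(p)>0$ maximizes $\vartheta$ among all the atoms.

Now apply Lemma \ref{arc}(ii). If $\sigma>0$, all the atoms are equal. If $\sigma=0$, their average lies on $\CC$. In both cases $\mu(M)=8\pi k$. If $\sigma<0$, the atoms different from $(m_0,0)$ are equal, so $M=lm+j(m_0,0)$ with $m\in\CC$ and integers $l\ge1$, $j\ge0$. In all cases $M\in\Sigma$, which proves Theorem \ref{T4}.\qed

\subsection{Domains with a hole}
We do not compute the topology of the low sublevels of $\bar F$. We show that, in the absence of solutions, they would contain rotation-equivariant spheres of every dimension, and that this contradicts the Borsuk--Ulam theorem.

By a diffeomorphism, identify $\bar\Omega$ with the cylinder $\{(\theta,h)\in S^1\times[-3,4]\}$, with finitely many disks (possibly none) removed from $\{3<h<4\}$. Let $A=\{|h|\le1\}$ and $X_A=\{\rho\in X:\operatorname{supp}\rho\subset A\}$. The circle acts on $X_A$ by push-forward under rotation in $\theta$, and on $S^{2k-1}\subset\mathbb C^k$ by multiplication. We use the following observation.

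\medskip\noindent($*$) \emph{If an equivariant map from $S^{2k-1}$ to an $S^1$-space bounds in that space, it extends to an equivariant map on $S^{2k+1}$.}

\medskip\noindent Indeed, extend it to the $2k$-ball $\{\xi\in S^{2k+1}:\xi_{k+1}\in[0,1]\}$, and then by rotation. This includes $k=0$.

The next lemma uses vanishing moments, an idea which appears in \cite{BaM}.

\begin{lemma}\label{BU}
Let $k\ge1$ and $\mu(M)<8\pi(k+1)$. There is $c_0$ such that no equivariant map $S^{2k-1}\to X_A$ bounds in $X\cap\{\bar F\le c_0\}$.
\end{lemma}
\begin{proof}
Let $\delta=2^{-k-1}$. For $\rho\in X$ set
$$\varphi_\rho(\theta)=\Big(\int_{\{|\theta'-\theta|<\delta\}}\rho-\frac{M_1}{k+1}\Big)_+,\qquad\Phi(\rho)=\Big(\int_{S^1}\varphi_\rho(\theta)e^{ij\theta}d\theta\Big)_{j=1}^k\in\mathbb C^k .$$
Suppose $\Phi(\rho)=0$. The set $\{\varphi_\rho>0\}$ contains no $k+1$ points at mutual distances at least $2\delta$. So it lies within $2\delta$ of $k$ points $\theta_j$. The trigonometric polynomial $\prod_j|e^{i\theta}-e^{i\theta_j}|^2$ has degree $k$ and mean at least $1$, and it is at most $4^k\delta^2<1$ on this set. Integrating it against $\varphi_\rho$ gives $\varphi_\rho\equiv0$.

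Hence (\ref{hls}) holds with $m=M_1/(k+1)$ and a fixed $r$. Use (\ref{copy}) with an admissible $t<1$ for which $M_1\kappa(t)<8\pi(k+1)$. We find $c_0$ such that $\bar F>c_0$ on $\Phi^{-1}(0)$.

If an equivariant sphere bounded in $\{\bar F\le c_0\}$, then $\Phi$ and ($*$) would give an equivariant map $S^{2k+1}\to\mathbb C^k\setminus\{0\}$, where $S^1$ acts on the target with weights $1,\dots,k$. For a prime $p>k$ this yields a map $S^{2k+1}\to S^{2k-1}$ which commutes with free actions of $\mathbb Z_p$. By the Borsuk--Ulam theorem \cite{D}, such a map cannot lower the dimension.
\end{proof}

The weight $d^s$ was introduced for the next lemma. Moving $\rho$ away from $\partial\Omega$ exposes it to the second population and may raise $\bar F$. The weight pays for this.

\begin{lemma}\label{move}
Let $O\subset\Omega$ be open, let $\psi:O\to\Omega$ be bi-Lipschitz with $\psi(O)\Subset\Omega$, and let $d_O=\dist(\cdot,\partial O)$. If $\rho\in X$ vanishes outside $O$, its push-forward satisfies
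$$\bar F(\psi_\#\rho)\le\bar F(\rho)+s_0\int\rho\ln(1/d_O)+C .$$
The constant depends on $\psi$ only through its bi-Lipschitz constant and $\dist(\psi(O),\partial\Omega)$.
\end{lemma}
\begin{proof}
For $x,y\in O$ and $y'\notin\psi(O)$, (\ref{green}) gives
$$G(x,y)-C\le G(\psi x,\psi y)\le G(x,y)+\frac1{2\pi}\ln\frac1{d_O(x)}+C,\qquad G(\psi x,y')\le\frac1{2\pi}\ln\frac1{d_O(x)}+C .$$
So $E(\psi_\#\rho)\ge E(\rho)-C$, and clearly $S(\psi_\#\rho)\le S(\rho)+C$. Given $\eta'\in\Gamma_{M_2}$, let $\eta\in\Gamma_{M_2}$ be $(\psi^{-1})_\#(\eta'1_{\psi(O)})$ plus a constant. Then $S(\eta)\le S(\eta')+C$, $E(\eta)\le E(\eta')+C$, and
$$E(\psi_\#\rho,\eta')\le E(\rho,\eta)+\frac{M_2}{2\pi}\int\rho\ln(1/d_O)+C .$$
The lemma follows from (\ref{dual}).
\end{proof}

We also need a quantitative form of Lucia's deformation lemma \cite{Lu}.

\begin{lemma}\label{def}
Let $\eps_0>0$. Suppose that $\nabla J_s(V)+\eps V\ne0$ whenever $0\le\eps\le\eps_0$ and $c\le J_s(V)\le c'$. Then every bounded subset of $\{J_s\le c'\}$ can be mapped continuously into $\{J_s\le c+\frac12\}$, so that points with $J_s\le c$ are fixed and $\|V\|^2$ increases by at most $2(c'-c)/\eps_0$.
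\end{lemma}
\begin{proof}
Let $\omega(V)$ be the distance from $0$ to the segment $\{\nabla J_s(V)+\eps V:0\le\eps\le\eps_0\}$. By Lemma \ref{J}(i), $\omega$ is bounded away from zero on bounded subsets of $\{c\le J_s\le c'\}$. The nearest point of the segment and a partition of unity give a locally Lipschitz field $Y$ on $\{\omega>0\}$, with $\|Y\|\le1$ and $\langle Y,\nabla J_s+\eps V\rangle\ge\omega/2$ for all $\eps\in[0,\eps_0]$. Along the flow $\dot V=-\min(1,2(J_s-c)_+)Y$, neither $J_s$ nor $J_s+\frac{\eps_0}2\|V\|^2$ increases. On non-constant orbits $J_s\ge c$. This gives the bound on the norm. Hence a bounded set enters $\{J_s\le c+\frac12\}$ in finite time.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(b)]
Assume that (\ref{sys}) has no solution. By Theorem \ref{T4} and Lemma \ref{J}(ii) there is $\eps_0>0$ with the following property. The zeros of $\nabla J_s+\eps V$, for $s\in[0,s_0]$ and $\eps\in[0,\eps_0]$, form a bounded set, and there are none for $s=0$. Choose $c_1$ so that $J_s>c_1+1$ at all these zeros, and let $c\le c_1$.

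\emph{Every sphere in $\{J_{s_0}\le c\}$ bounds in $\{J_{s_0}\le c+\frac12\}$.} Extend the sphere to a ball in $\Hh$. Since $J_s\le J_{s_0}$, the deformations below fix the sphere. Lemma \ref{def}, with $s=0$ and $c'$ large, moves the ball into $\{J_0\le c+\frac12\}$. Suppose that the ball lies in $\{J_s\le c+\frac12,\ \|V\|^2\le R\}$, and let
$$s'=\min\Big(s_0,\ s+\frac1{2C_1(1+R)}\Big).$$
By Lemma \ref{J}(iii) the ball lies in $\{J_{s'}\le c+1\}$. Lemma \ref{def} moves it into $\{J_{s'}\le c+\frac12,\ \|V\|^2\le R+2/\eps_0\}$. The harmonic series diverges, so we reach $s_0$ in finitely many steps.

\emph{There is $C$ such that, for all sufficiently negative $c$, every sphere in $X_A\cap\{\bar F\le c\}$ bounds in $X_A\cap\{\bar F\le c+C\}$.} On $X_A$ we have $\bar F_{s_0}\le\bar F+C$. By the previous paragraph and Lemma \ref{J}(iv), the sphere bounds in $X\cap\{\bar F_{s_0}\le c+C\}$. Let $\psi_t(\theta,h)=(\theta,th)$. The map $\psi_{1/4}$ sends $\Omega$ into $A$. By Lemma \ref{move} with $O=\Omega$, it carries the ball into $X_A\cap\{\bar F\le c+C\}$, with a larger $C$. The maps $\psi_t$, $\frac14\le t\le1$, join the boundary of this ball to the given sphere. This homotopy also stays in $X_A\cap\{\bar F\le c+C\}$, by Lemma \ref{move} with $O=\{|h|<2\}$.

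We start from the empty sphere and apply ($*$) repeatedly. For every $k$ and every $c$ we obtain an equivariant map $S^{2k-1}\to X_A$ which bounds in $\{\bar F\le c\}$. This contradicts Lemma \ref{BU}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(c)]
Where it is positive, $\mu(M_1-8\pi j/\alpha,M_2)$ is strictly increasing in $\alpha$. So $M\in\Sigma$ or $\sigma=0$ for only countably many $\alpha$. In view of (a) and (b), we may assume that $\sigma>0$, $\beta>\gamma$ and $8\pi k<\mu(M)<8\pi(k+1)$ for some $k\ge1$. Then $\kappa>0$, and Lemma \ref{arc}(iv) applies.

Let $l_1,\dots,l_k\ge0$ have sum $M_1$, and put $\hat l_i=\min(l_i,\bar m)$. No $n\in Q$ satisfies $\Lambda(\hat l_i,n_i)\ge0$ for all $i$. Otherwise, by Lemma \ref{arc}(iv), each $i$ has $n_i<\hat l_i=l_i$ or $n_i=l_i=0$. The function $q(m)/(m_1-m_2)$ is subadditive, and it is at most $8\pi$ at each non-zero $(l_i,n_i)$. This would give $\mu(M)\le8\pi k$.

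Since $\Lambda$ is concave in its second variable, the minimax theorem gives $T\in[0,\infty)^k$ with
$$\max_{n\in Q}\sum_i\Lambda(\hat l_i,n_i)T_i<-1 .$$
This condition is convex in $T$ and open in $l$. By a partition of unity we may take $T=T(l)$ continuous.

For $\xi\in S^{2k-1}$ let $l_i=M_1|\xi_i|^2$. In the coordinates $(\theta,h)$, let $\chi_0$ be the uniform probability density on $A$. Let $\chi_i$ be the uniform probability density on the disk with center $(\arg\xi_i,\frac i{k+1})$ and radius $e^{-RT_i(l)}/(4k+4)$. Then
$$\rho_\xi=\sum_{i=1}^k\hat l_i\chi_i+\Big(M_1-\sum_{i=1}^k\hat l_i\Big)\chi_0$$
is a continuous equivariant map into $X_A$. By Lemma \ref{test}, $\bar F(\rho_\xi)\le c_0-2$ for large $R$. By Lemmas \ref{J}(iv) and \ref{BU}, the sphere $V_\xi=\alpha G\rho_\xi$ lies in $\{J_0\le c_0-2\}$ and does not bound in $\{J_0\le c_0\}$.

Replacing $\alpha$ by $\alpha'<\alpha$ adds $\frac12(\frac1{\alpha'}-\frac1\alpha)\|V\|^2$ to $J_0$. For $\alpha'$ in some interval $(\alpha-\delta,\alpha]$, the new functional is at most $c_0-1$ on $V_\xi$. Its min-max value over the balls with boundary $V_\xi$ is at least $c_0$, and is monotone in $\alpha'$. Wherever this value is differentiable, Struwe's monotonicity argument \cite{St} (see also \cite{DJLW}) gives a bounded Palais--Smale sequence. By Lemma \ref{J}, a subsequence converges and yields a solution. So (\ref{sys}) is solvable for almost every $\alpha'\in(\alpha-\delta,\alpha]$. Any union of such intervals is the union of countably many of them, and (c) follows.
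\end{proof}

\subsection{The disk}
By scaling, let $\Omega$ be the unit disk. For a radial solution let $m=m(r)$ be the mass of $(\rho_1,\rho_2)$ in $B_r$, and let a dot denote $r\,d/dr$. Then $\dot m_i=2\pi r^2\rho_i$, $\ddot m_1=(2-a)\dot m_1$ and $\ddot m_2=(2-b)\dot m_2$. Integration gives
\begin{gather}
\dot m_1=2m_1-\frac{\alpha m_1^2}{4\pi}+\frac\beta{2\pi}\int_0^rm_2\,dm_1,\qquad
\dot m_2=2m_2+\frac{\gamma m_2^2}{4\pi}-\frac\beta{2\pi}\int_0^rm_1\,dm_2,\label{r1}\\
2\pi r^2(\rho_1-\rho_2)=\dot m_1-\dot m_2=\Lambda(m).\label{r2}
\end{gather}
For any solution, radial or not, $z=\ln(\rho_2/\rho_1)$ satisfies
\begin{equation}\label{z}
\Delta z=\rho_1D(e^z),\qquad D(t)=\alpha-\beta-(\beta-\gamma)t,\qquad e^z=\lambda_2/\lambda_1\ \text{ on }\partial\Omega .
\end{equation}
Note that $D(1)=\sigma$ and $a(m)-b(m)=m_1D(m_2/m_1)/2\pi$. For $\beta\neq\gamma$ let $t_0=(\alpha-\beta)/(\beta-\gamma)$ be the zero of $D$. If $0\le t_0<1$, then
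$$\kappa(t_0)=\alpha-\beta t_0=\beta-\gamma t_0=\frac{\beta^2-\alpha\gamma}{\beta-\gamma}.$$
When this is positive, $\frac{8\pi}{\kappa(t_0)}(1,t_0)$ is a point of $\CC$ with $a=b=4$. Its second coordinate is $n_0=8\pi(\alpha-\beta)/(\beta^2-\alpha\gamma)$.

\begin{proof}[Proof of Theorem \ref{T2}(a)]
Assume (S), and suppose that there is a solution with $\mu(M)\ge8\pi$, radial in case $\sigma<0$. Put $t=M_2/M_1$. We first show that
\begin{equation}\label{goal}
t<1,\qquad\lambda_2<\lambda_1,\qquad\text{and}\quad\rho_2\le\rho_1\ \text{ if }\sigma\ge0 .
\end{equation}
If $\sigma\le0$, then (S) gives $\kappa(1)\le0$, so $t<1$. If $\sigma>0$, then $\alpha\le\beta<\gamma$ and $0\le t_0<1$. In this case $t\le t_0$. Otherwise $M_1\kappa(t_0)\ge8\pi$, whence $\alpha\gamma>\beta^2$ and $M_2>n_0$, contrary to (S). So $t<1$ in all cases. Since $t$ is an average of $e^z$, the inequality $\lambda_2<\lambda_1$ follows once $z$ attains its minimum on $\partial\Omega$.

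\emph{Case $\beta\ge\alpha$, $\beta\ge\gamma$.} Here $z$ is superharmonic. If also $\sigma\ge0$, then $\alpha=\beta=\gamma$ and $z$ is constant.

\emph{Case $\alpha\le\beta<\gamma$.} Here $1-t_0=\sigma/(\gamma-\beta)$, so $t\le t_0$ for either sign of $\sigma$. By the maximum principle in (\ref{z}), $e^z$ lies between $t_0$ and $\lambda_2/\lambda_1$. If $\lambda_2/\lambda_1>t_0$ we would get $t>t_0$. So $\lambda_2/\lambda_1\le e^z\le t_0$, and $t_0\le1$ if $\sigma\ge0$.

\emph{Case $\beta<\alpha$.} Then $\sigma<0$, $\gamma<\beta$, $0<t_0<1$, $\kappa(t_0)>0$ and $M_2\ge n_0$, and the solution is radial. Let $\zeta=m_2-t_0m_1$. If $e^{z(0)}=t_0$, then $\zeta\equiv0$, by uniqueness for the radial initial value problem (\ref{z}). Otherwise $\zeta\ne0$ for small $r>0$. At a first positive zero of $\zeta$, (\ref{r1}) would give
$$\dot\zeta=(1-t_0)\frac\beta{2\pi}\int_0^r\zeta\,dm_1 ,$$
which has the wrong sign. So $\zeta$ does not change sign. If $\zeta\le0$, then (\ref{r1}) gives
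$$0<\dot m_2(1)\le2M_2-\Big(\frac\beta{t_0}-\gamma\Big)\frac{M_2^2}{4\pi}=2M_2\Big(1-\frac{M_2}{n_0}\Big)\le0 .$$
Hence $\zeta>0$, and $\dot z=-(\beta-\gamma)\zeta/2\pi<0$. This completes the proof of (\ref{goal}).

For a radial solution, (\ref{r2}) at $r=1$ now gives $\Lambda(M)>0$. With $t<1$ this means $\mu(M)<8\pi$, a contradiction.

Let $\sigma\ge0$ and let the solution be arbitrary. On $\partial\Omega$ put $g=-(\partial_ru,\partial_rw)$, so that $\oint g=M$. By (\ref{goal}) and Hopf's lemma, $g_1>g_2>0$. Let $\chi>0$ be the harmonic extension of $1/(g_1-g_2)$. Let $Z=(x_1+ix_2)(\chi+i\tilde\chi)$, where $\tilde\chi$ is a harmonic conjugate of $\chi$. The field $Z$ is conformal, its normal component on $\partial\Omega$ is $\chi$, and $\dv Z=2(\chi+r\partial_r\chi)$ is harmonic. With $W=(u,w)$, the tensor $q(\partial_iW,\partial_jW)-\frac12\delta_{ij}\sum_lq(\partial_lW)$ is symmetric and trace free, and its divergence is $-\nabla(\rho_1-\rho_2)$. Testing it with $Z$ and using Green's formula, we get
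$$\frac12\oint\frac{q(g)}{g_1-g_2}+(\lambda_1-\lambda_2)\oint\chi=\int_\Omega(\rho_1-\rho_2)\dv Z=4\pi+2\oint\frac{\partial_r\chi}\chi=4\pi-2\int_\Omega\frac{|\nabla\chi|^2}{\chi^2}.$$
The function $q(m)/(m_1-m_2)$ is convex and $1$-homogeneous. Jensen's inequality gives $\mu(M)\le q(M)/(M_1-M_2)<8\pi$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(b)]
It suffices to bound all radial solutions with $0\le M_1\le M^*$. Indeed, we can then deform $M_1$, and afterwards $M_2$, to zero. So at $M_1=M^*$ the Leray--Schauder degree of (\ref{sys}) on a large ball of radial continuous functions is $1$. It remains $1$ for slightly larger $M_1$.

Suppose that a sequence of such solutions is unbounded. Let $\eps$ be the radius at which $m_1=m_0/2$, and $\eps=1$ if there is none. By (\ref{r1}), $\dot m_1\ge2m_1(1-m_1/m_0)$. This gives
$$m_1\le m_0(r/\eps)^2\ \text{ for }r\le\eps,\qquad m_0-m_1\le m_0(\eps/r)^2\ \text{ for }r\ge\eps .$$
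Hence $u\le C(1+\ln(1/\eps))$, and we may assume $\eps\to0$.

\emph{Case 1: $2\beta\le\alpha$.} Here $M^*=m_0$. As $m_1(2\eps)\ge\frac34m_0$, (\ref{r1}) gives $\dot m_1\ge c\,m_2(\eps)$ for $r\ge2\eps$. Integration over $\frac12\le r\le1$ yields $m_2(\eps)\le C\eps^2$. Then $\rho_2(\eps)\le C$, by (\ref{r1}) again. For $r\ge\eps$, as long as $\gamma m_2\le\beta m_0/4$, we have $b\ge\beta/\alpha$. So $\rho_2\le C(\eps/r)^{\beta/\alpha}$ and $m_2=o(1)$. By continuity this holds up to $r=1$, contrary to $M_2>0$.

\emph{Case 2: $2\beta>\alpha$, and {\rm(H)} holds for $M_1=M^*$.} Section \ref{apriori} applies. By symmetry the only atom is at the origin. Call it $m^\circ\in\CC$, with ratio $t$. Either $m^\circ_2=M_2$, or $t=t_*>0$ and $m_2^\circ\le M_2$. In both cases $m_1^\circ=\lim M_1=M^*$ and $m^\circ_2>0$.

Since (S) fails, $D(t)>0$. To see this, recall that the second coordinate increases with $t$ along $\CC$. There are three possibilities.
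\begin{itemize}
\item $\beta<\alpha$ and $\sigma\ge0$. Then $D>0$ on $[0,1)$.
\item $\beta<\alpha$, $\sigma<0$ and $M_2<n_0$. Then $t<t_0$, and $D$ is decreasing.
\item $\beta\ge\alpha$, $\alpha\gamma>\beta^2$ and $M_2>n_0$. Then $t_0<t_*$, so $t>t_0$, and $D$ is increasing.
\end{itemize}
Thus $a(m^\circ)>b(m^\circ)$.

In Lemma \ref{atom} we have $|p_n|=O(\eps_n)$ by symmetry, so we may take $p_n=0$. Both components of the limit are positive. Define $r_n\le1$ by $m_2(r_n)=m_2^\circ$. Then $r_n/\eps_n\to\infty$, and $m(r)$ is close to $m^\circ$ on $[T\eps_n,r_n]$ for a large fixed $T$. On this interval $\dot z=a-b\ge c>0$, while $z(T\eps_n)$ is bounded. So $z(r_n)\to\infty$, and $\Lambda(m(r_n))<0$ by (\ref{r2}). On the other hand, $m_1(r_n)\le M^*$ tends to $m_1^\circ=M^*$, and $\partial_1\Lambda(m^\circ)=2-a(m^\circ)<0$. This gives $\Lambda(m(r_n))\ge0$, a contradiction.

\emph{Case 3: $2\beta>\alpha$, and {\rm(H)} fails for $M_1=M^*$.} By (\ref{kap}) this happens only if $\sigma=0$ and $M_2\ge M^*=8\pi/(\alpha-\gamma)=4\pi/(\beta-\gamma)$. Now (\ref{r2}) reads
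$$\dot m_1-\dot m_2=(m_1-m_2)\Big(2-\frac{\alpha m_1-\gamma m_2}{4\pi}\Big).$$
Since $M_1\le M_2$, we have $m_1\le m_2$ for all $r$. Hence $\dot m_1\le\dot m_2$ and $b\le2$. So $\dot m_2$ is non-decreasing, and
$$m_0/2\le\dot m_1(\eps)\le\dot m_2(\eps)\le M_2/\ln(1/\eps).$$
This contradicts $\eps\to0$.
\end{proof}

\end{document}
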